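# Edgeworth and local limit expansions on Young towers under sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Edgeworth expansions and mixing local limit expansions of every order $r\ge1$ on hyperbolic Young towers. For the Edgeworth expansion we need exactly $r+2$ moments of the sums over one excursion, and only $1+r/2$ moments of the return time. Both exponents are sharp. In place of a Dolgopyat estimate we use a Cramér-type condition on one explicit random variable. We obtain expansions of all orders for the flight time of Sinai billiards, and a sharp parameter range for intermittent maps.

## 1. Introduction

### 1.1. Previous results

Let $S_n$ be a centred Birkhoff sum. Let $\mathfrak N,\mathfrak n$ be the distribution function and density of $N(0,\sigma^2)$. An *Edgeworth expansion of order $r$* is an estimate, with polynomials $P_j$,

$$\sup_x\Big|\mathbb P(S_n\le x\sqrt n)-\mathfrak N(x)-\mathfrak n(x)\sum_{1\le j\le r}\frac{P_j(x)}{n^{j/2}}\Big|=o(n^{-r/2}).\tag{E$_r$}$$

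For independent summands it holds under $r+2$ moments and Cramér's condition [Fe]. For subshifts and expanding maps see [CP, FL].

The strongest results I know for Young towers are those of Fernando and Pène [FP, Theorems 6.1 and 6.3]. They assume exponential tails: $e^{\varepsilon_0\ell}$ is integrable, where $\ell$ is the level. Their observables are $O(e^{\varepsilon_1\ell})$ with $(r+2)\varepsilon_1<\varepsilon_0$, and so have more than $r+2$ moments. They prove (E$_1$). They also prove local limit expansions of order $r$ when there are no approximate eigenfunctions.

For $r\ge2$, their abstract criterion for (E$_r$) needs a high-frequency bound. They obtain it in other examples from Dolgopyat estimates, but not for towers or billiards. Castorrini and Fernando [CF] obtain all orders for some partially hyperbolic maps, again through a Dolgopyat estimate. Hafouta [H] proves non-uniform expansions.

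For expanding towers with polynomial tails, Gouëzel [G] proved Berry–Esseen and local limit theorems. Jirak, Wu and Zhao [JWZ] treat one correction term for weakly dependent Bernoulli shifts. Even for regenerative processes, the rate $n^{-1/2}$ in [Bo, GP] assumes three moments of the return time.

### 1.2. Setting

Let $\mathcal A$ be finite or countable, and let $T$ be the shift on $\Omega=\mathcal A^{\mathbb Z}$. Write $\omega=(y,x)$, with past $y=(\omega_j)_{j<0}\in\Omega^-$ and future $x=(\omega_j)_{j\ge0}\in\Omega^+$. Thus $T(y,ax)=(ya,x)$.

Let $m$ be an invariant probability with marginals $m^\pm$. Let $p(b|x)$ be the conditional probability, given $x$, that the past ends with the word $b$. We assume the Gibbs property: for some $\beta\in(0,1)$,

$$0<C^{-1}m[b]\le p(b|x)\le Cm[b],\qquad |p(b|x)-p(b|x')|\le Cm[b]\beta^n\tag{1}$$

whenever $x,x'$ share their first $n$ symbols. In particular $m\asymp m^-\times m^+$.

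Let $R=R(\omega_0)\ge1$ be an integer return time whose values have gcd $1$, with mean $\bar R<\infty$. The tower is $\Delta=\{(\omega,\ell):0\le\ell<R(\omega_0)\}$. The map $F$ raises $\ell$ by one and sends the top level to $(T\omega,0)$. It preserves $\nu=(m\times\text{counting})/\bar R$.

This is the usual symbolic form of Young's towers [Y1, Y2]. Expanding towers correspond to observables that do not depend on $y$.

For $a\in\mathcal A$ we use the Banach algebra norm

$$\|w\|_a=\sup_{\omega_0=a}|w|+\sup_{n\ge0}\beta^{-n}\sup\{|w(\omega)-w(\tilde\omega)|:\ \omega_0=a,\ \omega_j=\tilde\omega_j\text{ for }|j|\le n\}.$$

Let $\phi,\psi,\xi:\Delta\to\mathbb R$ with $\int\phi\,d\nu=0$, and let $S_n=\sum_{j<n}\phi\circ F^j$. Put $\Phi_\ell=\sum_{j<\ell}\phi(\cdot,j)$, $\Phi=\Phi_R$, and

$$\Theta(a)=\sqrt{R(a)}+\max_{\ell\le R(a)}\|\Phi_\ell\|_a,\qquad W(a)=\sum_{\ell<R(a)}\big(\|\psi(\cdot,\ell)\|_a+\|\xi(\cdot,\ell)\|_a\big).$$

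We regard $\Theta$ and $W$ as functions of $\omega_0$. For real $r\ge1$, our moment condition is

$$\int\Theta^{r+2}\,dm<\infty,\qquad \int W\Theta^r\,dm<\infty.\tag{M$_r$}$$

If $\psi,\xi$ are bounded and Hölder, then $W\le CR\le C\Theta^2$, and the second condition follows from the first.

Let $\omega'=(y,x)$ be obtained from $\omega=(y,ax)$ by deleting the symbol $a$. The *insertion function* is the total effect of that symbol:

$$X(\omega)=\Phi(\omega)+\sum_{j<0}\big[\Phi(T^j\omega)-\Phi(T^j\omega')\big]+\sum_{j>0}\big[\Phi(T^j\omega)-\Phi(T^{j-1}\omega')\big].$$

The $j$-th term is $O(\Theta(\omega_j)\beta^{|j|})$, so $X\in L^1$. Define the continuous functions

$$\delta(s,u)=\int\big(1-\cos(sX+uR)\big)\,dm,\qquad\delta(s)=\min_u\delta(s,u).$$

For $\alpha>0$, our Cramér-type condition is

$$\delta(s)>0\ \text{ for } s\neq0,\qquad\delta(s)\ge c|s|^{-\alpha}\ \text{ for }|s|\ge1.\tag{D$_\alpha$}$$

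For independent summands ($R=1$, $\psi=\xi=1$) we have $X=\phi$ and $\delta(s)=1-|\mathbb Ee^{is\phi}|$, and (M$_r$) says exactly that $\phi\in L^{r+2}$.

### 1.3. New results

**Theorem A.** Let $r\ge1$ and $\xi=1$, and let $\mathbb P=\psi\nu$ be a probability. Assume (M$_r$) and $\delta(s)>0$ for $s\ne0$. If $r>1$, assume also (D$_\alpha$) with $\alpha(r-1)<2$. Then
$$\sigma^2:=\bar R^{-1}\sum_{j\in\mathbb Z}\int\Phi\cdot\Phi\circ T^j\,dm>0,$$
and (E$_r$) holds.

**Theorem B.** Let $r\ge1$. Assume (M$_r$), (D$_\alpha$), and one of the following:

1. $\psi,\xi$ are bounded and $m(R>n)=o(n^{-(r+3)/2})$;
2. $R$ has all moments, $\psi\in L^{p_1}(\nu)$, $\xi\in L^{p_2}(\nu)$, and $1/p_1+1/p_2<1$.

Let $q>\alpha(r+1)/2$. There are polynomials $H_j$, with $H_0=\nu(\psi)\nu(\xi)$, such that

$$\int\psi\,g(S_n)\,\xi\circ F^n\,d\nu=\sum_{0\le j\le r}n^{-\frac{j+1}2}\int g(x)\,(H_j\mathfrak n)\Big(\frac x{\sqrt n}\Big)dx+o(n^{-\frac{r+1}2}),$$

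uniformly over continuous integrable $g$ with $|\hat g(s)|\le(1+|s|)^{-1-q}$. If $\hat g$ has a Taylor expansion at $0$ with remainder $o(|s|^r)$, the right side equals
$$\sum_{0\le k\le r/2}c_k(g)n^{-k-1/2}+o(n^{-(r+1)/2}).$$

If $\phi$ is integer valued, replace (D$_\alpha$) by $\delta(s)>0$ for $0<|s|\le\pi$. The same conclusions then hold for $g\in\ell^1(\mathbb Z)$, with counting measure in place of $dx$.

To check (D$_\alpha$) we can use the temporal distance function

$$\mathcal D(y,y';x,x')=\sum_{j\in\mathbb Z}\big[\Phi T^j(y,x)-\Phi T^j(y',x)-\Phi T^j(y,x')+\Phi T^j(y',x')\big].$$

**Proposition 1.** Assume $\Theta\in L^1$.

- (a) If $\delta(s)=0$, then $s\phi$ is measurably cohomologous on $\Delta$ to a constant, modulo $2\pi$.
- (b) Suppose that $\Phi$ depends only on $x$, that $\delta(s)>0$ for $s\neq0$, and that some finite subsystem carries no approximate eigenfunctions ([M], [FP, Definition 4.12]). Then (D$_\alpha$) holds for some $\alpha$.
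- (c) If the law of $\mathcal D$ under $(m^-)^2\times(m^+)^2$ has a nonzero absolutely continuous part, then (D$_\alpha$) holds for every $\alpha>0$.

**Corollary C (billiards).** Consider a finite horizon Sinai billiard map, as in [FP, §6.3], with invariant measure $\mu$.

- (a) The centred flight time satisfies (E$_r$) for every $r$, for every Hölder initial density.
- (b) Let $d_0$ be the distance to the tangential collisions. Suppose $\phi$ is centred, $|\phi|\le Cd_0^{-\kappa}$, and $|\phi(z)-\phi(z')|\le Cd(z,z')\min(d_0(z),d_0(z'))^{-1-\kappa}$. Then $\Theta\in L^{r+2}$ whenever $\kappa<2/(r+2)$.

The range in (b) is exactly the range in which $d_0^{-\kappa}\in L^{r+2}(\mu)$. In [FP, Example 6.4], $\kappa$ has to be sufficiently small.

**Corollary D (intermittent maps).** Let $0<\gamma<1$. Let $f(x)=x(1+2^\gamma x^\gamma)$ on $[0,\frac12]$ and $f(x)=2x-1$ on $(\frac12,1]$, with its absolutely continuous invariant probability. Let $\phi$ be centred and Lipschitz, and not of the form $v\circ f-v+c+c'1_{(1/2,1]}$ with $v$ Lipschitz.

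Then (E$_r$) holds if $\gamma<1/(r+2)$. It also holds if $\phi(0)=0$ and $\gamma<2/(r+2)$. If $\phi$ vanishes near $0$, then (E$_r$) holds if and only if $\gamma<2/(r+2)$.

**Comparison with [FP].** In their setting $\int e^{\varepsilon_0R}dm<\infty$. Increasing $\beta$ and interpolating gives $\Theta\le Ce^{(\varepsilon_1+\varepsilon)R}$ with $\varepsilon$ arbitrarily small, so $\Theta\in L^{r+2}$. Adding a Hölder coboundary to $\Phi$ leaves $X$ unchanged, because the series telescopes. So, by Proposition 1(a,b), their non-arithmeticity and eigenfunction hypotheses on the tower imply ours.

We improve their tower theorems in three ways:

- We reach the exact moment $r+2$.
- We allow polynomial tails. In that case the superpolynomial decay assumed in their abstract theorems can fail.
- We obtain (E$_r$) for every $r$.

Section 8 shows that the exponents are sharp. We do not treat their random matrix application.

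**Sources of the method.** We use operator renewal theory [S, G], truncation of the return time [MT], and an anisotropic space in the spirit of [BKL, MS]. Section 3 adapts Dolgopyat's approximate eigenfunction argument [D]. Cramér conditions for dependent sequences go back to Götze and Hipp [GH].

Throughout, $\langle s\rangle=1+|s|$, and $O(n^{-\infty})$ means $O(n^{-A})$ for every $A$. We fix a symbol $o$ and write $\mathbf o$ for a constant sequence of $o$'s.

## 2. A transfer operator for the two-sided shift

Fix $\eta\in(0,1/200]$ and put $\theta=\beta^\eta$. Constants may depend on $\eta$. Give $\Omega^\pm$ the metric $\theta^n$, where $n$ is the number of common initial symbols, counted from the origin. Let $\mathrm{Lip}^\pm$ be the algebras of bounded Lipschitz functions.

The operator $Lf(x)=\sum_ap(a|x)f(ax)$ has a spectral gap on $\mathrm{Lip}^+$. That is, $L^k$ converges exponentially fast in norm to $f\mapsto\int f\,dm^+$ [AD].

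Let $\mathcal B$ be the Banach space of bounded Lipschitz maps $x\mapsto h_x$ from $\Omega^+$ to the dual space $(\mathrm{Lip}^-)^*$. Define $e\in\mathcal B$ and $e^*\in\mathcal B^*$ by

$$e_x(v)=\lim_k\sum_{|b|=k}p(b|x)v(\mathbf ob),\qquad e^*h=\int h_x(1)\,dm^+(x).$$

Thus $e_x$ is the conditional law of the past given $x$. For a weight $w$ on $\Omega$, put

$$(\mathcal L[w]h)_x(v)=\sum_ap(a|x)\,h_{ax}\big(w(\cdot,ax)\,v(\cdot\,a)\big).$$

Let $\|q\|_{\rm mix}$ be the norm of $x\mapsto q(\cdot,x)$ as a bounded Lipschitz map into $\mathrm{Lip}^-$. Suppose that $|q|\le A$, and that $q$ varies by at most $A\theta^{2n}$ when the first $n$ symbols of both $y$ and $x$ are fixed. Then $\|q\|_{\rm mix}\le CA$. Indeed, a double difference of $q$ over pairs at distances $\theta^{n_1},\theta^{n_2}$ is at most $2A\theta^{2\max(n_1,n_2)}\le2A\theta^{n_1+n_2}$.

By (1) and the product rule, for every word $b$,

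$$\big\|x\mapsto\big[v\mapsto p(b|x)h_{bx}(q(\cdot,x)v)\big]\big\|_{\mathcal B}\le Cm[b]\,\|q\|_{\rm mix}\|h\|.\tag{2}$$

Let $\|\cdot\|'_a\le\|\cdot\|_a$ be the norm defined with $\theta^2$ in place of $\beta$. The map $v\mapsto v(\cdot\,b)$ has norm at most $1$, so

$$\|\mathcal L[w]\|\le C\|w\|_*,\qquad\text{where }\|w\|_*:=\sum_am[a]\,\|w\|'_a.$$

Write $w^{(k)}=\prod_{j<k}w\circ T^j$. Iterating the definition gives

$$(\mathcal L[w]^kh)_x(v)=\sum_{|b|=k}p(b|x)\,h_{bx}\big(w^{(k)}(\cdot,bx)\,v(\cdot\,b)\big).\tag{3}$$

The same computation with varying weights gives

$$e^*\mathcal L[w_k]\cdots\mathcal L[w_0]e=\int\prod_{j=0}^kw_j\circ T^j\,dm.\tag{4}$$

**Lemma 2.** Let $|w|=1$, with $w$ depending only on the coordinates $|j|\le N$. Put $\mathcal T=\mathcal L[w]$ and $\tilde w=w\circ T^N$, which is a function of $x$. Put $Pf=L(\tilde wf)$ and $\mathcal Vh(x)=h_x(w^{(N)}(\cdot,x))$. Then, with $\Gamma=C\theta^{-5N}\ge1$,

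$$\mathcal V\mathcal T=P\mathcal V,\qquad\|\mathcal V\|_{\mathcal B\to\mathrm{Lip}^+}\le\Gamma,\qquad\sup_k\|\mathcal T^k\|\le\Gamma,$$

$$\|\mathcal T^kh\|\le\Gamma\big(\|\mathcal Vh\|_\infty+\theta^k\|h\|\big)\qquad(k\ge N).\tag{5}$$

*Proof.* The identity follows from $w\cdot w^{(N)}\circ T=w^{(N)}\tilde w$.

The function $w^{(N)}$ depends on at most $2N$ symbols on each side, so $\|\mathcal V\|\le C\theta^{-4N}$. For $|b|=k$, the function $w^{(k)}(y,bx)$ depends on $N$ symbols of $y$ and of $x$. So (2) and (3) give $\|\mathcal T^k\|\le C\theta^{-2N}$.

We have $\|v(\cdot\,b)-v(\mathbf ob)\|\le2\theta^k\|v\|$. Hence replacing $v(\cdot\,b)$ by $v(\mathbf ob)$ in (3) causes an error of norm at most $C\theta^{k-2N}\|h\|$. What remains is

$$\sum_{|b|=k}p(b|x)\,\tilde w^{(k-N)}(bx)\,\mathcal Vh(bx)\,v(\mathbf ob).$$

Its norm in $\mathcal B$ is at most $C\theta^{-N}(\|\mathcal Vh\|_\infty+\theta^{k-4N}\|h\|)$. ∎

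Put $\mathcal L=\mathcal L[1]$ and $\Pi h=(e^*h)e$. Then $\mathcal Le=e$, $e^*\mathcal L=e^*$ and $e^*e=1$. Lemma 2 with $N=0$ gives
$$\|\mathcal L^{2k}h\|\le C(\|L^k\mathcal Vh\|_\infty+\theta^k\|h\|).$$
When $e^*h=0$ this decays exponentially. Thus $\mathcal L^k\to\Pi$ exponentially fast in norm.

## 3. The resolvent bound

Let $K^0=e^{is\Phi+iuR}$ for real $s,u$.

**Proposition 3.** If $\delta=\delta(s,u)>0$, then $I-\mathcal L[K^0]$ is invertible, and

$$\|(I-\mathcal L[K^0])^{-1}\|\le C\delta^{-1}\big(\langle s\rangle/\delta\big)^{61\eta}.$$

*Proof.* Put $Z=Z_0\langle s\rangle/\delta$, where $Z_0\ge8$ is a large constant. The constants $C,c$ in this proof do not depend on $Z_0$.

*Step 1: reduction to finite range.* Let $N$ be minimal with $\beta^N\le Z^{-6}$. Define $\Phi'$ by evaluating $\Phi$ after replacing all coordinates outside $[-N,N]$ by $o$. Let $X'$ be its insertion function, and let $w=e^{is\Phi'+iuR}$.

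On $[a]$, the function $\Phi-\Phi'$ is at most $\Theta\beta^N$. Its $n$-th variation is at most $2\Theta\beta^{\max(n,N)}\le2\Theta\beta^{N/2}\theta^{2n}$. The same bounds, multiplied by $|s|$, hold for $K^0-w$. Also $\|X-X'\|_{L^1}\le C\|\Phi-\Phi'\|_*$. Therefore

$$\|K^0-w\|_*+|s|\,\|X-X'\|_{L^1}\le C|s|\beta^{N/2}\le C\delta Z^{-2}.\tag{6}$$

For large $Z_0$ it follows that

$$\int|1-e^{i(sX'+uR)}|^2dm\ge\delta.\tag{7}$$

Apply Lemma 2 to $w$. Here $\Gamma\le CZ^{30\eta}$. Let $k\ge2N$ be minimal with $\Gamma^2\theta^k\le1/Z$, so that $k\le C\log Z$. Take $\|h\|=1$ and put $\epsilon=\|h-\mathcal Th\|$. We claim that

$$\epsilon\ge c\delta/(k\Gamma^2).\tag{8}$$

*Step 2: an almost invariant function.* We may assume $\epsilon\le1/(4k\Gamma)$. Then $\|\mathcal T^kh\|\ge1-k\Gamma\epsilon\ge3/4$, and (5) gives $\|\mathcal Vh\|_\infty\ge1/(2\Gamma)$. So $f=\mathcal Vh/\|\mathcal Vh\|_\infty$ satisfies

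$$\|f\|_\infty=1,\qquad\operatorname{Lip}f\le2\Gamma^2,\qquad\|f-Pf\|_\infty\le2\Gamma^2\epsilon.$$

Choose $x$ with $|f(x)|\ge1-Z^{-2}$, and multiply $f$ by a unit scalar to make $f(x)>0$. The operator $P$ does not increase the supremum norm, and $|1-\zeta|^2\le2-2\operatorname{Re}\zeta$ for $|\zeta|\le1$. Hence, for every $j$,

$$\sum_{|b|=j}p(b|x)\,|1-(\tilde w^{(j)}f)(bx)|^2\le2-2\operatorname{Re}P^jf(x)\le2Z^{-2}+4j\Gamma^2\epsilon.\tag{9}$$

*Step 3: deleting a symbol.* Let $b,b'$ be words of length $k$, and suppose $\omega_{-k}\cdots\omega_k=bab'$. Since $k\ge2N$, the definition of $X'$ gives

$$\tilde w^{(2k+1)}(bab'x)\big/\tilde w^{(2k)}(bb'x)=e^{i(sX'+uR)(\omega)}.$$

Also $|f(bab'x)-f(bb'x)|\le2\Gamma^2\theta^k\le2/Z$. Consequently

$$|1-e^{i(sX'+uR)(\omega)}|\le|1-(\tilde w^{(2k+1)}f)(bab'x)|+|1-(\tilde w^{(2k)}f)(bb'x)|+2/Z.$$

Square this inequality and integrate it. By (1),
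$$m[bab']\le Cp(bab'|x),\qquad\sum_am[bab']\le Cm[b]m[b']\le Cp(bb'|x).$$
So (7) and (9) give $\delta\le C(k\Gamma^2\epsilon+Z^{-2})$. Since $Z^{-2}\le2\delta/Z_0^2$, this proves (8) for large $Z_0$.

*Step 4: conclusion.* The operator $\mathcal T$ is power bounded. If $1$ were in its spectrum, it would be a boundary point of the spectrum, hence an approximate eigenvalue. This contradicts (8). Thus
$$\|(I-\mathcal T)^{-1}\|\le Ck\Gamma^2/\delta\le C\delta^{-1}Z^{61\eta}.$$
For large $Z_0$, (6) and a Neumann series transfer this bound to $\mathcal L[K^0]$. ∎

## 4. The characteristic function

Assume (M$_r$).

### 4.1. Truncation and the renewal equation

Choose $\varepsilon_n\to0$ with $\varepsilon_n\ge1/\log n$, so that $M=\varepsilon_nn$ satisfies

$$n\,m(\Theta^2>M)+\int_{\Theta^2>M}W\,dm=o(n^{-r/2}).\tag{10}$$

This is possible because (M$_r$) gives (10) for $M=\varepsilon n$ with any fixed $\varepsilon>0$.

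Let $\mathcal A_n$ be either $\{\Theta^2\le M\}$ or $\{R\le M\}$. In both cases $R\le M$ on $\mathcal A_n$, and $\Theta^2>M$ outside it. Let $G_n\subset\Delta$ be the set of points whose orbit at times $0,\dots,n$ visits only columns with symbols in $\mathcal A_n$. Put

$$\varphi_n(s)=\int_{G_n}\psi\,e^{isS_n}\,\xi\circ F^n\,d\nu.$$

Let $\Lambda=\varepsilon_n^{-1/2}\log n$ and $\mathcal Z=\{|\operatorname{Re}z|\le\Lambda/n,\ |\operatorname{Im}z|\le\pi\}$. Then

$$\Lambda=n^{o(1)},\qquad e^{M\Lambda/n}=n^{o(1)},\qquad e^{-\Lambda/4}=O(n^{-\infty}).$$

Define three weights, equal to zero when $\omega_0\notin\mathcal A_n$ and otherwise given by

$$K=e^{is\Phi+zR},\qquad U=\sum_{\ell<R}\psi(\cdot,\ell)e^{is(\Phi-\Phi_\ell)+z(R-\ell)},\qquad V=\sum_{\ell<R}\xi(\cdot,\ell)e^{is\Phi_\ell+z\ell}.$$

By (2) and (3), $\|\mathcal L[K]^k\|\le C(1+k|s|)e^{k\operatorname{Re}z}$ for $\operatorname{Re}z<0$. So in that half-plane

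$$J(s,z):=\sum_{k\ge0}e^*\mathcal L[V]\mathcal L[K]^k\mathcal L[U]e=e^*\mathcal L[V](I-\mathcal L[K])^{-1}\mathcal L[U]e.$$

For large $n$ we have $M<n$. An orbit in $G_n$ then consists of the end of one column, $k\ge0$ whole columns, and the beginning of another. By (4), the coefficient of $e^{nz}$ in $J$ is therefore $\bar R\varphi_n(s)$:

$$\bar R\varphi_n(s)=\frac1{2\pi i}\int_{-\Lambda/n-i\pi}^{-\Lambda/n+i\pi}e^{-nz}J(s,z)\,dz.\tag{11}$$

The integrand is $2\pi i$-periodic, so the horizontal pieces cancel when we move this segment.

Let $z\in\mathcal Z$ and $u=\operatorname{Im}z$. Then $|1_{\mathcal A_n}e^{R\operatorname{Re}z}-1|\le n^{-1+o(1)}\Theta^2$. Also $\|K^0\|'_a\le C\langle s\rangle^{2\eta}\Theta$, since $\min(2,t)\le2t^{2\eta}$ for $t\ge0$. As $\Theta^3$ and $W\Theta$ are integrable,

$$\|K-K^0\|_*\le\langle s\rangle^{2\eta}n^{-1+o(1)},\qquad\|U\|_*+\|V\|_*\le\langle s\rangle n^{o(1)}.\tag{12}$$

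**Proposition 4.** For each $\kappa>0$, $\varphi_n(s)=O(n^{-\infty})$ uniformly on the set where $|s|\le n^{1/\kappa}$ and $\delta(s)\ge n^{-1+\kappa}$.

*Proof.* The function $\varphi_n$ does not depend on $\eta$, so we may take $\eta$ small in terms of $\kappa$. By Proposition 3 and (12),

$$\|(I-\mathcal L[K^0])^{-1}\|\,\|K-K^0\|_*\le n^{-\kappa+63\eta(1+1/\kappa)+o(1)}\to0.$$

Thus $J$ is holomorphic on $\mathcal Z$ and bounded there by a fixed power of $n$. Move the segment in (11) to $\operatorname{Re}z=\Lambda/n$. ∎

### 4.2. Small frequencies

**Proposition 5.** Suppose $X$ is not almost surely zero. Then $\sigma^2>0$. There are $s_0>0$ and polynomials $A_j$, of the parity of $j$ and with $A_0=\nu(\psi)\nu(\xi)$, for which the following holds. Put

$$\hat E_n(t)=e^{-\sigma^2t^2/2}\sum_{0\le j\le r}n^{-j/2}A_j(t),\qquad\mathcal R_n(t)=\varphi_n(t/\sqrt n)-\hat E_n(t).$$

Then, uniformly for $|t|\le s_0\sqrt n$,

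$$|\mathcal R_n(t)|\le o(n^{-r/2})e^{-\sigma^2t^2/4}+O(n^{-\infty}).\tag{13}$$

If $\mathcal A_n=\{\Theta^2\le M\}$, then also, uniformly for $|t|\le1$,

$$|\mathcal R_n(t)-\mathcal R_n(0)|\le o(n^{-r/2})|t|+O(n^{-\infty}).\tag{14}$$

*Proof. Step 1: a scalar denominator.* By Section 2, the operator
$$Q_0=(I-\mathcal L+\Pi)^{-1}=I+\sum_{k\ge1}(\mathcal L^k-\Pi)$$
exists. Hence $Q=(I-\mathcal L[K]+\Pi)^{-1}$ exists, and is analytic in $K$, when $\|K-1\|_*$ is small. By (12) this holds for large $n$ when $z\in\mathcal Z$, $|s|\le s_0$ and $|u|\le u_0$, with $s_0,u_0$ small.

The formula for inverting a rank one perturbation gives, wherever $D\ne0$,

$$J=e^*\mathcal L[V]Q\mathcal L[U]e+\frac BD,\qquad D=1-e^*Qe,\qquad B=(e^*\mathcal L[V]Qe)(e^*Q\mathcal L[U]e).$$

*Step 2: Taylor expansion.* Give $s$ degree one and $z$ degree two. Let $\Psi$ be real with $\|\Psi\|_a\le2\Theta$, let $0\le\ell\le R$, and let $\lambda\ge|s|+|z|^{1/2}$. For $d\ge1$, the Taylor remainder of degree $d$ of $e^{is\Psi+z\ell}$ has $\|\cdot\|_a$-norm at most

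$$C\max(1,|e^{z\ell}|)\min\{(\lambda\Theta)^d,(\lambda\Theta)^{d+1}\}.\tag{15}$$

For $\lambda\Theta\le1$ this follows from the power series and $\ell\le\Theta^2$, and it holds for complex $s$ too. For $\lambda\Theta>1$, use $\|e^{is\Psi}\|_a\le1+2|s|\Theta$ and bound each Taylor term separately.

Now take $z\in\mathcal Z$, and put

$$\lambda=|s|+|z|^{1/2}+n^{-1/2},\qquad\rho=\max(1,e^{M\operatorname{Re}z})\le n^{o(1)}.$$

Suppose $\lambda\le n^{-2/5}$. Apply (15) on $\mathcal A_n$, with $d=\lfloor r\rfloor+2$ for $K$ and $d=\lfloor r\rfloor$ for $U,V$. By dominated convergence and (M$_r$), the remainders have $\|\cdot\|_*$-norms $\rho\,o(\lambda^{r+2})$ and $\rho\,o(\lambda^r)$ respectively.

Outside $\mathcal A_n$, the Taylor polynomials of the untruncated weights have norms at most $C(1+(\lambda\Theta)^{r+2})$ and $CW(1+(\lambda\Theta)^r)$. By (10) and $\lambda\ge n^{-1/2}$, these contribute errors of the same sizes.

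Thus $K,U,V$ equal polynomials independent of $n$, up to these errors. Since $D$ and $B$ are analytic functions of the weights,

$$D=\sum_{0\le j\le r}D_j(s,z)+\rho\,o(\lambda^{r+2}),\qquad B=\sum_{0\le j\le r}B_j(s,z)+\rho\,o(\lambda^r).\tag{16}$$

Here $D_j$ and $B_j$ are homogeneous of degrees $j+2$ and $j$. To find the lowest terms, put $E=\mathcal L[K-1]$, so that $D=-e^*Ee-e^*EQ_0Ee+O(\|E\|^3)$. By (4) and $\int\Phi\,dm=0$, there is no term of degree one, and

$$D_0=\bar R(z_s-z),\quad\text{where }z_s=\sigma^2s^2/2;\qquad B_0=\bar R^2\nu(\psi)\nu(\xi).$$

Let $D^0(s,u)$ and $Q^0$ be defined using $K^0$ in place of $K$. Then (15) with $d=2$ gives

$$D^0(s,u)=\bar R(z_s-iu)+O\big((|s|+|u|^{1/2})^3\big).\tag{17}$$

*Step 3: $\sigma^2>0$.* The number $\bar R\sigma^2$ is a limit of variances, so $\sigma^2\ge0$. Since $X\not\equiv0$, we have $\delta(s,0)\ge cs^2$ for small $s$. The identity $(I-\mathcal L[K^0])Q^0e=D^0e$ and Proposition 3 give $|D^0(s,0)|\ge c|s|^{2+122\eta}$. As $122\eta<1$, (17) forces $\sigma^2\ne0$.

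*Step 4: locating the singularities.* We claim that, for $|s|\le s_0$ and large $n$, the function $J$ is holomorphic and $O(n^2)$ on $\mathcal Z\setminus\{|z-z_s|<1/n\}$. By (17), we may assume $|D^0|\ge c(s^2+|u|)$ for $|s|\le s_0$ and $|u|\le u_0$. There are three cases.

- If $\lambda\le n^{-2/5}$, then (16) gives $|D-D_0|\le n^{-6/5+o(1)}$. So $|D|\ge c/n$.
- If $\lambda>n^{-2/5}$ and $|u|\le u_0$, then $s^2+|u|\ge cn^{-4/5}$. By (12), $|D-D^0|\le n^{-1+o(1)}$. Again $|D|\ge c/n$.
- If $u_0\le|u|\le\pi$, then $\delta(0,u)>0$, because $R$ has gcd $1$. After decreasing $s_0$ we have $\delta(s,u)\ge c$. Proposition 3 and (12) then bound $(I-\mathcal L[K])^{-1}$ uniformly.

This proves the claim.

If $z_s>\Lambda/(2n)$, move the segment in (11) to $\operatorname{Re}z=\Lambda/(4n)$. This gives $\varphi_n(s)=O(n^{-\infty})$. In this range $\hat E_n(s\sqrt n)=O(n^{-\infty})$ for any choice of polynomials, so (13) holds.

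Otherwise move the segment to $\operatorname{Re}z=\Lambda/n$. With $s=t/\sqrt n$ and $z=\zeta/n$, we obtain $\varphi_n(s)=I_n(t)+O(n^{-\infty})$, where

$$I_n(t)=-\frac1{2\pi i\bar R}\oint_{|\zeta-\sigma^2t^2/2|=1}e^{-\zeta}\,\frac{B}{nD}\,d\zeta.$$

*Step 5: the residue.* On this circle $\sigma^2t^2\le\Lambda$, $\lambda\le C\langle t\rangle n^{-1/2}$, and $\rho\le Ce^{\varepsilon_n\sigma^2t^2/2}$. By (16),

$$nD=\bar R(\sigma^2t^2/2-\zeta)+\sum_{1\le j\le r}n^{-j/2}D_j(t,\zeta)+\rho\langle t\rangle^{r+2}o(n^{-r/2}).$$

The first term has modulus $\bar R$, and the rest tends to zero uniformly. A geometric series gives

$$\frac B{nD}=\sum_{0\le j\le r}n^{-j/2}\frac{C_j(t,\zeta)}{(\sigma^2t^2/2-\zeta)^{j+1}}+\rho\langle t\rangle^Co(n^{-r/2}).$$

Each $C_j$ is a polynomial with the parity of $j$ in $t$, and $C_0=B_0/\bar R$. Taking residues defines the $A_j$. The error in $I_n$ is $\rho\langle t\rangle^Ce^{-\sigma^2t^2/2}o(n^{-r/2})$, which proves (13).

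Finally let $\mathcal A_n=\{\Theta^2\le M\}$, and let $t$ be complex with $|t|\le1$. Then $\lambda\Theta\le C\sqrt{\varepsilon_n}\le1$ on $\mathcal A_n$. So (15), (16) and the residue computation remain valid. Thus $I_n-\hat E_n$ is holomorphic and uniformly $o(n^{-r/2})$ on the unit disc. Schwarz's lemma gives (14). ∎

## 5. Proofs of Theorems A and B

Define polynomials $H_j$ by
$$\int e^{itx}H_j(x)\mathfrak n(x)\,dx=A_j(t)e^{-\sigma^2t^2/2}.$$
They are real, since $\varphi_n(-s)=\overline{\varphi_n(s)}$.

**Proof of Theorem A.** Take $\mathcal A_n=\{\Theta^2\le M\}$. By (1) and (10),

$$\mathbb P(G_n^c)\le\int_{\Theta^2>M}W\,dm+Cn\,m(\Theta^2>M)=o(n^{-r/2}).$$

So it suffices to prove (E$_r$) for $\mathbb P(\cdot\,|G_n)$.

Since $\varphi_n(0)=1+o(n^{-r/2})$, (13) gives $A_j(0)=0$ for $j\ge1$. Hence $H_j\mathfrak n=(P_j\mathfrak n)'$ for polynomials $P_j$. Thus $\hat E_n$ is the Fourier–Stieltjes transform of the approximating function in (E$_r$), whose derivative is bounded uniformly in $n$.

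Esseen's smoothing inequality [Fe, XVI.3] bounds the error in (E$_r$), for any fixed $b>0$, by

$$C\int_{|t|\le bn^{r/2}}\frac{|\varphi_n(t/\sqrt n)-\varphi_n(0)\hat E_n(t)|}{|t|}\,dt+\frac C{bn^{r/2}}.$$

Split the integral into three ranges.

- For $|t|\le n^{-r-1}$, the integrand is $O(n)$, because $|S_n|\le2(n+1)\sqrt M$ on $G_n$.
- For $n^{-r-1}\le|t|\le s_0\sqrt n$, the numerator equals $|\mathcal R_n(t)-\mathcal R_n(0)\hat E_n(t)|$. By (13) and (14), the contribution is $o(n^{-r/2})$.
- In the remaining range, $s=t/\sqrt n$ satisfies $s_0\le|s|\le bn^{(r-1)/2}$. There $\delta(s)\ge c_b$ if $r=1$, and $\delta(s)\ge c_bn^{-\alpha(r-1)/2}$ if $r>1$. Since $\alpha(r-1)<2$, Proposition 4 makes the contribution $O(n^{-\infty})$.

Let $n\to\infty$ and then $b\to\infty$. ∎

**Proof of Theorem B.** Take $\mathcal A_n=\{R\le M\}$. By invariance of $\nu$,

$$\nu(G_n^c)\le\int_{R>M}R\,dm+n\,m(R>M).$$

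In case 1 this is $o(n^{-(r+1)/2})$ if $\varepsilon_n\to0$ slowly enough. In case 2 it is $O(n^{-\infty})$, and we use Hölder's inequality. In both cases $G_n^c$ contributes $o(n^{-(r+1)/2})$, and $\varphi_n$ is uniformly bounded.

With $\hat g(s)=\int e^{-isx}g(x)\,dx$, the contribution of $G_n$ is $\frac1{2\pi}\int\hat g(s)\varphi_n(s)\,ds$. Replace $\varphi_n(s)$ by $\hat E_n(s\sqrt n)$. For small $\kappa>0$, the error is:

- $o(n^{-(r+1)/2})$ on $|s|\le s_0$, by (13);
- $O(n^{-\infty})$ on $s_0\le|s|\le n^{(1-2\kappa)/\alpha}$, by Proposition 4;
- $O(n^{-q(1-2\kappa)/\alpha})=o(n^{-(r+1)/2})$ on the rest, by the decay of $\hat g$.

Fourier inversion turns $\frac1{2\pi}\int\hat g(s)\hat E_n(s\sqrt n)\,ds$ into the stated sum.

For the second form, substitute $s=t/\sqrt n$, expand $\hat g$ at $0$, and use dominated convergence. By parity, $\int t^lA_j(t)e^{-\sigma^2t^2/2}dt=0$ when $l+j$ is odd.

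In the integer case the inversion integral is over $[-\pi,\pi]$, and Proposition 4 covers $s_0\le|s|\le\pi$. Extending the integral of $\hat g(s)\hat E_n(s\sqrt n)$ to $\mathbb R$ costs $O(n^{-\infty})$. The rest is unchanged. ∎

**Remark.** The weight $V$ enters only through the functional $h\mapsto\int h_x(V(\cdot,x))\,dm^+$. So if $\xi$ does not depend on $y$, we may replace $\|\xi(\cdot,\ell)\|_a$ in $W$ by the mean of $|\xi(\cdot,\ell)|$ on $[a]$. This allows merely measurable $\xi$, as in [FP, Theorem 6.1].

## 6. Proof of Proposition 1

Let $\Theta^*(\omega)=\sum_j\beta^{|j|/2}\Theta(\omega_j)$. Let $C_k(\omega)$ be the cylinder fixing the coordinates $|j|\le k$.

For $\tilde\omega\in C_k(\omega)$ and $|j|\le k$, the $j$-th terms of $X(\omega)$ and $X(\tilde\omega)$ differ by at most $C\Theta(\omega_j)\beta^{\max(|j|,k-|j|)}$. Adding the terms with $|j|>k$ gives

$$|X(\omega)-X(\tilde\omega)|\le C\beta^{k/4}\big(\Theta^*(\omega)+\Theta^*(\tilde\omega)\big).$$

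By (1), the mean of $\Theta^*$ on $C_k(\omega)$ is at most $\Theta^*(\omega)+C$. Averaging over the cylinder, we get, at every $\omega$ with $\Theta^*(\omega)<\infty$,

$$|1-e^{i(sX+uR)(\omega)}|\le C|s|\beta^{k/4}\Theta^*(\omega)+\big(2\delta(s,u)/m(C_k(\omega))\big)^{1/2}.\tag{18}$$

Next we use a form of Sinai's reduction to one-sided functions. Put

$$\chi(y,x)=\sum_{j<0}\big[\Phi T^j(\mathbf o,x)-\Phi(\mathbf o,\mathbf o)\big]+\sum_{j\ge0}\big[\Phi T^j(\mathbf o,x)-\Phi T^j(y,x)\big].$$

Subtracting term by term gives, wherever $\Theta^*<\infty$,

$$(\Phi+\chi-\chi\circ T)(y,x)=X(\mathbf o,x).\tag{19}$$

**(a)** Suppose $\delta(s,u)=0$. Let $k\to\infty$ in (18) and use (19). This gives $s\Phi+uR\equiv s\chi\circ T-s\chi\pmod{2\pi}$ almost everywhere. Then $H(\omega,\ell)=s\chi(\omega)+s\Phi_\ell(\omega)+u\ell$ satisfies $H\circ F-H\equiv s\phi+u$.

**(b)** Suppose (D$_\alpha$) fails for every $\alpha$. Choose $|s_l|\to\infty$ and $u_l$ with $\delta(s_l,u_l)\le|s_l|^{-l}$.

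Fix a finite set of symbols containing $o$. On sequences in these symbols, $\Theta^*$ is bounded and $m(C_k)\ge C^{-k}$. Apply (18) with $k=\lceil\sqrt l\log|s_l|\rceil$. By (19), the functions $h_l=e^{-is_l\chi}$ satisfy

$$e^{i(s_l\Phi+u_lR)}h_l\circ T=h_l+O(|s_l|^{-A})\quad\text{for every }A,$$

uniformly on the finite subsystem. Here $\chi$ is a Hölder function of $x$ alone, so $h_l$ has Hölder constant $O(|s_l|)$. Iterating $O(\log|s_l|)$ times preserves the error bound. Thus every finite subsystem carries approximate eigenfunctions, a contradiction.

**(c)** We suppress $y,y'$ from the notation. The definitions give

$$\mathcal D(x,x'')+\mathcal D(x'',x')=\mathcal D(x,x'),\qquad\mathcal D(x,Tx)=X(y,x)-X(y',x).$$

The return time does not depend on $y$, and $m\asymp m^-\times m^+$. Hence $\mathbb E|1-e^{is\mathcal D(x,Tx)}|\le C\sqrt{\delta(s)}$. By additivity and invariance of $m^+$,

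$$\mathbb E|1-e^{is\mathcal D(x,T^kx)}|\le Ck\sqrt{\delta(s)}.$$

Let $x,x'$ be independent and put $x''=x_0\cdots x_{k-1}x'$. The law of $x''$ is at most $Cm^+$, and $T^kx''=x'$.

The $j$-th term of $\mathcal D(x,x'')$ has mean absolute value $O(\beta^{\max(|j|,k-|j|)})$. So $\mathbb E|\mathcal D(x,x'')|\le C\beta^{k/4}$. Therefore

$$1-|\mathbb Ee^{is\mathcal D}|\le Ck\sqrt{\delta(s)}+C|s|\beta^{k/4}.$$

Because of the absolutely continuous part, the left side is positive for $s\neq0$. By the Riemann–Lebesgue lemma it is bounded below for $|s|\ge1$. Taking $k$ large shows $\delta(s)>0$ for $s\ne0$. Taking $k$ to be a large multiple of $\log(2+|s|)$ gives $\delta(s)\ge c/\log^2(2+|s|)$ for $|s|\ge1$. ∎

## 7. Applications

### Proof of Corollary C

We use Young's aperiodic tower with exponential tails ([Y1, §8], as in [FP, §6.3]). Its factor map $\pi$ satisfies $\pi_*\nu=\mu$ and has these standard properties:

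- Each set $\pi([a]\times\{\ell\})$ lies in one continuity domain of the flight time $\tau$. It also lies in a bounded number of adjacent homogeneity strips, so $d_0$ varies on it by a bounded factor.
- If $\omega,\tilde\omega$ agree for $|j|\le n$, then $d(\pi(\omega,\ell),\pi(\tilde\omega,\ell))\le C\beta^n$.
- The base is a rectangle: $\pi((y,x),0)$ is the intersection of an unstable curve $\gamma^u(y)$ and a stable curve $\gamma^s(x)$.

**(a)** The function $\tau$ is bounded and piecewise Hölder. Hence $\Theta\le CR$, and (M$_r$) holds for all $r$.

For the flight time, $|\mathcal D(y,y';x,x')|$ is a fixed positive multiple of the $\mu$-measure of the solid quadrilateral bounded by $\gamma^u(y),\gamma^u(y'),\gamma^s(x),\gamma^s(x')$. This is the area formula for the temporal distance [CM, Lemma 6.40].

The stable curves of the rectangle are linearly ordered. Let $t^+(x)$ be the $m^+$-measure of those preceding $\gamma^s(x)$, and define $t^-(y)$ likewise. On the base, $\mu\ge c\,\pi_*(m^-\times m^+)$. So single curves have measure zero, and $t^\pm$ are uniformly distributed on $[0,1]$.

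The quadrilateral contains the intersections of all intermediate curves. Therefore

$$|\mathcal D(y,y';x,x')|\ge c\,|t^-(y)-t^-(y')|\,|t^+(x)-t^+(x')|.$$

Fix $x'$ and a pair $y,y'$ with $t^-(y)\ne t^-(y')$. By additivity of $\mathcal D$, the set of $x$ for which $\mathcal D$ lies in a given interval of length $\epsilon$ has measure at most $C_{y,y'}\epsilon$. Thus the law of $\mathcal D$ is absolutely continuous. Apply Proposition 1(c) and Theorem A.

**(b)** Put $p=r+2$, and choose $\epsilon\in(0,1)$ with $p(\kappa+\epsilon)<2$. Replace $\beta$ by $\beta^\epsilon$. Interpolating between the two assumed bounds gives $\|\phi(\cdot,\ell)\|_a\le Cd_0^{-\kappa-\epsilon}$ at every point of $\pi([a]\times\{\ell\})$. Hence

$$\int\max_\ell\|\Phi_\ell\|_{\omega_0}^p\,dm\le C\int_\Delta R^{p-1}(d_0\circ\pi)^{-p(\kappa+\epsilon)}d\nu.$$

This is finite by Hölder's inequality, because $R$ has all moments and $d_0^{-b}\in L^1(\mu)$ for every $b<2$. ∎

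### Proof of Corollary D

Induce on $Y=(\frac12,1]$, and identify $Y$ with $\Omega^+$. Let $g$ be the inverse of the left branch. The symbols are the return times $a\ge1$, and the point $ax\in Y$ is determined by $f(ax)=g^{a-1}x$.

We use these standard facts [LSV, Y2]: (1) holds, $m^+$ is comparable to Lebesgue measure, $g^j(1)\asymp j^{-1/\gamma}$, and $\operatorname{Lip}(g^j|_Y)\le C|g^jY|$. In particular $m(R>n)\asymp n^{-1/\gamma}$.

The intervals $g^jY$ are disjoint, so the functions $x\mapsto\Phi_\ell(ax)$ are uniformly Lipschitz. Since $\sum j^{-1/\gamma}<\infty$,

$$\Theta\le\sqrt R+|\phi(0)|R+C.$$

This gives (M$_r$) in both stated ranges.

To check (D$_\alpha$), put

$$h_y(x)=\sum_{j\ge1}\big[\Phi(y_{-j}\cdots y_{-1}x)-\Phi(y_{-j}\cdots y_{-1}\mathbf o)\big].$$

The $j$-th term has Lipschitz norm $O(2^{-j})$. So $h_y$ is Lipschitz, vanishes at $\mathbf o$, and depends continuously on $y$. Moreover
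$$\mathcal D=(h_y-h_{y'})(x)-(h_y-h_{y'})(x').$$

Suppose $h_y\ne h_{y'}$ for some pair. Then this holds for a set of pairs of positive measure. A nonconstant Lipschitz function has nonzero derivative on a set of positive measure. By the area formula, it maps Lebesgue measure on that set to an absolutely continuous measure. So Proposition 1(c) and Theorem A apply.

Otherwise $h_y=h$ for all $y$. Since $h_{ya}(x)-h_y(ax)-\Phi(ax)$ is constant in $x$, we get $\Phi(ax)+h(ax)-h(x)=c_a$. Define a Lipschitz function $v$ on $[0,1]$ by $v(2x-1)=\phi(x)+h(x)$. The identity becomes

$$v(g^{a-1}x)+\sum_{j=1}^{a-1}\phi(g^jx)-h(x)=c_a\qquad(x\in Y).$$

The case $a=1$ shows that $\phi+v-v\circ f$ is constant on $Y$. Subtracting consecutive cases shows that it is constant on each $g^aY$, hence on $[0,\frac12]$ by continuity. This is the excluded form.

Finally, suppose $\phi$ vanishes near $0$. Then $S_n=0$ on an interval $[0,cn^{-1/\gamma}]$, whose invariant measure is comparable to $n^{1-1/\gamma}$. But (E$_r$) forces every atom of $S_n$ to be $o(n^{-r/2})$. So $\gamma<2/(r+2)$ is necessary. ∎

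## 8. Sharpness

In these examples $m$ is a Bernoulli measure and $\psi=\xi=1$.

**The constant 2 in $\alpha(r-1)<2$.** Let $R=1$, and let $\phi(\omega_0)$ take $d+1\ge3$ values, chosen Lebesgue-typically and then centred. By the Borel–Cantelli lemma, (D$_\alpha$) holds for every $\alpha>2/(d-1)$. The multinomial distribution gives $S_n$ an atom of size at least $cn^{-d/2}$, so (E$_d$) fails (compare [DF]). Thus the constant cannot be increased for integer $r\ge2$.

**The moment $r+2$.** Let $R=1$, and let $\phi(\omega_0)$ be symmetric with $m(|\phi|>t)\asymp t^{-p}$, where $2<p<r+2$. Including enough typical values ensures (D$_\alpha$) with $\alpha$ small. Lévy's inequality gives

$$\mathbb P(|S_n|>\sqrt n\log n)\ge cn^{1-p/2}(\log n)^{-p}.$$

This contradicts (E$_r$).

**The return time.** Let the symbols be pairs $(R,Y)$ with independent components. Let $Y$ be the difference of two independent copies of the variable in the first example, with $d$ large. Put $\phi=Y$ on level $0$ and $\phi=0$ elsewhere. Then $\Theta\le\sqrt R+C$, $\mathbb Ee^{isY}\ge0$, and (D$_\alpha$) holds with $\alpha$ small.

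An orbit avoids level $0$ for $n$ steps with probability

$$\pi_n=\bar R^{-1}\int(R-n)_+\,dm\ge\bar R^{-1}n\,m(R>2n).$$

Since $\mathbb P(S_n=0)\ge\pi_n$, (E$_r$) forces $m(R>n)=o(n^{-1-r/2})$. So Theorem A becomes false if $\Theta$ is only assumed to lie in weak $L^{r+2}$.

Moreover $\mathbb Ee^{isS_n}\ge\pi_n$ for all $s$. Take $\hat g\ge0$ smooth, nonzero, and compactly supported away from $0$. Then $\mathbb Eg(S_n)\ge g(0)\pi_n$, while the main terms in Theorem B are $O(n^{-\infty})$. So the condition $m(R>n)=o(n^{-(r+3)/2})$ in Theorem B is necessary in this example.
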